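\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\M{\mathbb{M}}
\def\PP{\mathbb{P}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\Tr{\mathcal{T}}
\def\Pm{\mathrm{Pm}}
\def\dv{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\defeq}{\coloneqq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Anomalous dissipation in 2D MHD for every smooth force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth, steady, non-zero force on the 2-torus with vanishing mean and divergence sustains anomalous dissipation in viscous, resistive magnetohydrodynamics. For every magnetic Prandtl number and all small resistivities there are uniformly bounded, smooth, time-periodic solutions whose viscous and Ohmic dissipation rates are bounded away from zero. The force acts on the momentum equation only, and the magnetic field can be taken arbitrarily weak. Without a magnetic field, no smooth force has this property.
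\end{abstract}

\maketitle

\section{Introduction}

An incompressible, electrically conducting fluid with viscosity $\nu>0$ and resistivity $\eta>0$, stirred by a body force $f$, is described by the equations of magnetohydrodynamics (MHD)
\begin{align}
&\partial_t u+u\cdot\nabla u-B\cdot\nabla B+\nabla\Pi=\nu\Delta u+f,\label{MHD1}\\
&\partial_t B+u\cdot\nabla B-B\cdot\nabla u=\eta\Delta B,\label{MHD2}\\
&\nabla\cdot u=\nabla\cdot B=0.\label{MHD3}
\end{align}
We work on $\T^2=(\R/2\pi\Z)^2$ and denote spatial averages by $\langle\cdot\rangle$. Energy is supplied at the rate $\langle f\cdot u\rangle$ and dissipated at the rate $\nu\langle\abs{\nabla u}^2\rangle+\eta\langle\abs{\nabla B}^2\rangle$.

Theories of turbulence start from the \emph{zeroth law}: for a fixed large-scale force, the mean dissipation rate stays positive as $\nu,\eta\to0$, while the energy stays bounded. For the 2D Navier--Stokes equations this is false, because of the enstrophy balance (see \cite{AD,CTV}). For 2D MHD, on the other hand, simulations have long indicated that energy is dissipated anomalously \cite{BW}.

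Anomalous dissipation is also the motivation for the theory of weak solutions of ideal MHD. Faraco, Lindberg and Sz\'ekelyhidi \cite{FLS} constructed bounded solutions in 3D which do not conserve energy. They also showed that in 2D the mean-square magnetic potential is conserved throughout the energy space, and contrasted this rigidity with the numerical evidence for energy dissipation. H\"older continuous solutions in 3D were obtained in \cite{EPP}, and Giardi and Sz\'ekelyhidi \cite{GS} have reached every exponent below $1/3$. These constructions take place at $\nu=\eta=0$. For the limit $\nu,\eta\to0$ itself, conservation of magnetic helicity in 3D was proved in \cite{FL}.

In this paper we show that the anomaly occurs for the system \eqref{MHD1}--\eqref{MHD3}, and that it occurs whatever the force is.

\begin{thm}\label{t:main}
Let $f\in C^\infty(\T^2;\R^2)$ satisfy $\nabla\cdot f=0$, $\langle f\rangle=0$ and $f\not\equiv0$, and let $\Pm,\beta>0$. Then there exist $\varepsilon_0,\eta_0,C>0$ with the following property. For every $0<\eta<\eta_0$ and $\nu=\Pm\,\eta$, the system \eqref{MHD1}--\eqref{MHD3} has a smooth time-periodic solution such that
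\begin{equation}\label{e:bounds}
\abs{\langle u\rangle}\le C,\qquad \abs{u-\langle u\rangle}\le\beta,\qquad \beta\le\abs{B}\le2\beta
\end{equation}
everywhere and, at every time,
\begin{equation}\label{e:anomaly}
\nu\langle\abs{\nabla u}^2\rangle\ge\varepsilon_0,\qquad \eta\langle\abs{\nabla B}^2\rangle\ge\varepsilon_0.
\end{equation}
\end{thm}

Among smooth steady forces the hypotheses cannot be relaxed: a gradient is absorbed by the pressure, and a force with non-zero mean accelerates the fluid indefinitely. Since $\beta$ is arbitrary, the obstruction present in 2D hydrodynamics disappears under an arbitrarily weak magnetic field. The field necessarily has non-zero mean, see Proposition \ref{p:nofield}. As $\eta\to0$ the solutions develop oscillations, and their weak limits do not solve ideal MHD (Corollary \ref{c:limit}).

Theorem \ref{t:main} is an existence result. The solutions have a large mean velocity, which depends on $f$ but is bounded independently of $\eta$. We do not claim that they are stable, and the zeroth law for typical solutions remains open.

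The closest earlier results concern the 3D Navier--Stokes equations. Bru\`e and De Lellis \cite{BDL} obtained anomalous dissipation on a finite time interval with H\"older continuous forces that depend on the viscosity, see also \cite{BCCDS}. Cheskidov \cite{Che} constructed time-periodic solutions which attain the upper bound of Doering and Foias \cite{DF} for long-time averages, with time-dependent forces that converge in $C_tL^2_x$. For boundary-driven flows we refer to \cite{Bdry}. In \cite{BDL,BCCDS,Che} the force is designed together with the solution, and it drives a planar flow that mixes the third velocity component. In our setting there is no such passive component, and the force is given in advance.

We use the force to excite a large-scale Alfv\'en wave. By parametric resonance this wave feeds oscillations of wavelength $\sqrt\eta$ across the field lines (for related instabilities in the physics literature see \cite{HBAL}). A general force also excites infinitely many other Alfv\'en waves, and these lead to small divisors, as in the KAM approach to the inviscid limit \cite{FM}. Our main observation is that the dissipative oscillations damp the resonant waves, so that no small divisors remain.

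The proof borrows several known tools. We use the flux function as a coordinate, which is a nonlinear form of the cancellation found by Liu, Xie and Yang \cite{LXY} for MHD boundary layers. The fast phase is treated as an additional variable, as in \cite{JMR}. The damping estimate combines Tartar's compensated compactness \cite{Tar} with a compensating test function in the spirit of Shizuta and Kawashima \cite{SK}.

\section{The forced MHD system}

\subsection{The role of the mean field}
Both $\langle u\rangle$ and $\langle B\rangle$ are constant in time. We write $\nabla^\perp=(\partial_2,-\partial_1)$. The following observation combines the decay of the mean-square magnetic potential with the argument of \cite{AD}. A bar denotes the average over space and one time period.

\begin{prop}\label{p:nofield}
Let $(u,B)$ be a smooth time-periodic solution of \eqref{MHD1}--\eqref{MHD3} with $\langle B\rangle=0$. Then $B\equiv0$ and
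\[
\nu\,\overline{\abs{\nabla u}^2}\le\nu^{1/2}\big(\overline{\abs{u}^2}\big)^{3/4}\langle\abs{\Delta f}^2\rangle^{1/4}.
\]
\end{prop}

\begin{proof}
We have $B=\nabla^\perp\Psi$ with $\Psi$ periodic and $\langle\Psi\rangle=0$, and $\frac{d}{dt}\langle\Psi^2\rangle=-2\eta\langle\abs{B}^2\rangle$. Hence $B\equiv0$. The enstrophy balance then gives $\nu\,\overline{\abs{\Delta u}^2}=-\overline{u\cdot\Delta f}$. The claim follows from $\overline{\abs{\nabla u}^2}=-\overline{u\cdot\Delta u}$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Normalisations}\label{s:normal}
By the scaling $(u,B)\mapsto\beta(u,B)(\beta t,x)$, which multiplies $\nu,\eta$ by $\beta$ and $f$ by $\beta^2$, we may assume that $\beta=1$.

Choose a primitive vector $k_0\in\Z^2$ such that $\hat f$ does not vanish on all of $\Z k_0$. We rotate and dilate the plane so that $k_0$ becomes $e_1$. From now on $\T^2$ denotes the resulting torus and $\Gamma$ its lattice of frequencies. Then $\Gamma\cap(\R\times\{0\})=\Z\times\{0\}$, and the second coordinates of the points of $\Gamma$ form the discrete group $\abs{k_0}^{-2}\Z$. By separating the frequencies on the first axis from the others we obtain
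\begin{equation}\label{e:split}
f=F(x_1)e_2+\partial_2g,\qquad g=\nabla^\perp H,\quad H\in C^\infty(\T^2),
\end{equation}
where $F\not\equiv0$ is smooth and $2\pi$-periodic with mean zero.

\section{Plane-wave analysis}\label{s:waves}

\subsection{The laminar state and short waves}
For $U>1$ let $b_*$ be the periodic function with mean $1$ that satisfies
\[
(U^2-1)b_*'=F,
\]
and put $m\defeq1+b_*^2$. Then $B_*=(1,b_*(x_1))$, $u_*=UB_*$ is a steady solution of ideal MHD with force $Fe_2$.

We perturb $u_*$ and $B_*$ by $\alpha(x_1)e^{in\theta}B_*$ and $-\gamma(x_1)e^{in\theta}B_*$. Here $\theta=\lambda\psi+\rho x_1+\omega t$, where $\psi$ is a flux function of $B_*$ and $\lambda\to\infty$ with $\eta\lambda^2\to\kappa_*$. As we shall see in \S\ref{s:correction}, the amplitudes are governed by
\begin{equation}\label{e:ode}
\begin{aligned}
(in\omega+U\partial+\kappa_*n^2m)\gamma+\partial\alpha&=0,\\
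m\big[(in\omega+U\partial+\Pm\,\kappa_*n^2m)\alpha+\partial\gamma\big]+m'(U\alpha+\gamma)&=0,
\end{aligned}
\qquad \partial\defeq\frac{d}{dx}+in\rho.
\end{equation}
We denote the left-hand side by $L_n(p)(\alpha,\gamma)$, where $p=(\omega,\rho)\in\R^2$. The operator $L_n(p)$ acts on $2\pi$-periodic functions and is affine in $p$.

\subsection{A neutral wave}

\begin{prop}\label{p:neutral}
For all sufficiently large $U$ there exist $\kappa_*\in(0,1/2)$ and $p_*\in\R^2$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item The kernel of $L_1(p_*)$ is spanned by a pair $(\alpha_1,\gamma_1)$. The functions $\alpha_1\pm\gamma_1$ have no zeros, and $\alpha_1\not\equiv0$, $\gamma_1\not\equiv0$.
\item $L_n(p_*)$ is injective for every $n\ge2$.
\item If $\dot p\in\R^2$ and $(L_1(p_*+\dot p)-L_1(p_*))(\alpha_1,\gamma_1)$ lies in the range of $L_1(p_*)$, then $\dot p=0$.
\end{enumerate}
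\end{prop}

\begin{proof}
In the Els\"asser variables $X_\pm\defeq\sqrt m\,(\alpha\mp\gamma)$, the system \eqref{e:ode} reads
\begin{multline}\label{e:dirac}
X_\pm'+in\Big(\rho+\frac{\omega}{U\mp1}\Big)X_\pm+\frac{U\pm1}{U\mp1}\,\frac{m'}{2m}X_\mp\\
+\frac{\kappa_*n^2m(\Pm+1)}{2(U\mp1)}(X_\pm+\vartheta X_\mp)=0,
\end{multline}
where $\vartheta=(\Pm-1)/(\Pm+1)\in(-1,1)$. With $\epsilon\defeq(U^2-1)^{-1}$ we have $m=2+O(\epsilon)$ and $m'/(2m)=\epsilon F/2+O(\epsilon^2)$.

Choose $j\ge1$ which maximises $\abs{\hat F(j)}$, and define $d>0$ by $8d^2=\abs{\hat F(j)}^2$. We set $\kappa_*\defeq\epsilon Ud/(\Pm+1)$ and replace $p$ by the affine coordinates $\sigma=(\sigma_+,\sigma_-)$ given by
\[
\rho+\frac{\omega}{U-1}=j+\epsilon\sigma_+,\qquad \rho+\frac{\omega}{U+1}=\epsilon\sigma_-.
\]
For $A=(e^{injx}X_+,X_-)$, equation \eqref{e:dirac} becomes $A'=-\epsilon(\mathcal A_n+n^2o(1))A$, where
\[
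\mathcal A_n=\begin{pmatrix}n^2d+in\sigma_+&(F/2+n^2d\vartheta)e^{injx}\\ (F/2+n^2d\vartheta)e^{-injx}&n^2d+in\sigma_-\end{pmatrix}.
\]
The term $o(1)$ does not depend on $\sigma$ and tends to zero as $U\to\infty$, uniformly in $x$ and $n$.

Since $\abs\vartheta<1$, there is an $n_0$ such that $\abs{A}$ is strictly decreasing along non-trivial solutions whenever $n>n_0$ and $U$ is large. This proves (ii) for $n>n_0$.

For $n\le n_0$ let $\Phi_n(\sigma)$ be the monodromy matrix. Then $(I-\Phi_n)/(2\pi\epsilon)$ converges to the average of $\mathcal A_n$, in $C^1$ on bounded sets of $\sigma$. The determinant of this average is
\[
\Delta_n(\sigma)=(n^2d+in\sigma_+)(n^2d+in\sigma_-)-\tfrac14\abs{\hat F(nj)}^2.
\]
At $\sigma=(d,-d)$ we have $\Delta_1=0$, and $\Delta_n\ge(n^4+n^2-2)d^2>0$ for $n\ge2$. Moreover, $\partial_{\sigma_+}\Delta_1=(1+i)d$ and $\partial_{\sigma_-}\Delta_1=(-1+i)d$ are linearly independent over $\R$. Hence, for large $U$, the map $\det(I-\Phi_1)\colon\R^2\to\mathbb C$ has a zero near $(d,-d)$ at which its differential is invertible. This zero defines $p_*$, and (ii) follows.

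As the differential is non-zero, $I-\Phi_1$ has rank one at $p_*$. The normalised periodic solution $A$ is uniformly close to a null vector of the average of $\mathcal A_1$. Both components of that vector are non-zero, because all four entries of the matrix are. Thus $X_\pm$ have no zeros. Also $X_+\pm X_-\not\equiv0$ since $j\neq0$, and (i) is proved.

Under the assumption of (iii) there is a family of normalised periodic functions which solves \eqref{e:ode} for $n=1$ and $p=p_*+t\dot p$ up to an error $O(t^2)$. Then $\det(I-\Phi_1)=O(t^2)$ along this line, which forces $\dot p=0$.
\end{proof}

We denote the corresponding real wave by
\[
(\alpha_*,\gamma_*)(x,\theta)\defeq\operatorname{Re}\big(e^{i\theta}(\alpha_1,\gamma_1)(x)\big).
\]

\section{Discussion of the scheme}

A neutral wave of amplitude $\delta$ dissipates energy at a rate comparable to $\eta\lambda^2\delta^2\approx\kappa_*\delta^2$. It therefore suffices to complete the laminar state and the wave to an exact solution, with $\delta$ independent of $\eta$. There are two difficulties.

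First, the wave has a gradient of size $\delta\lambda$, and any correction of the large-scale flow displaces it by many wavelengths. The problem is thus not perturbative in Eulerian coordinates. In \S\ref{s:potentials} we pass to coordinates adapted to the unknown field lines. There the derivative across the field lines occurs only in the dissipative terms and in a bounded projection.

Secondly, we have to deal with the part $\partial_2g$ of the force. We give the fluid a large mean velocity $Ve_2$. This does not affect the action of $Fe_2$, whereas $\partial_2g$ is balanced, up to $O(1/V)$, by the velocity $g/V$. However, a large-scale Alfv\'en wave with frequency $(k,l)$ is now resonant when $Vl+(U\mp1)(k+l)$ is small, and its viscous damping vanishes with $\eta$. In addition, the equations are quasilinear and lose a derivative at these frequencies.

We take $V=\delta^{-2}$, so that the resonant waves have $\abs{k}\gtrsim\delta^{-2}$. When such a wave crosses the neutral wave, it is scattered to the dissipative scale at the rate $\delta\abs{k}\gg1$. It is then damped as efficiently as the short waves are. This leads to a linear estimate whose constant is independent of $\eta$ and $\delta$, Proposition \ref{p:linear}. The estimate holds in a neighbourhood of the approximate solution, and so a continuity argument completes the proof in \S\ref{s:proof}.

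\section{Potentials}\label{s:potentials}

\subsection{Flux coordinates}
We parametrise the field lines by $x_1=x$, $x_2=Y(t,x,\psi)$, and write
\[
b\defeq\partial_xY,\qquad J\defeq\partial_\psi Y>0.
\]
From here on $\nabla=(\partial_x,\partial_\psi)$ and $\dv$ refer to these coordinates, while $\partial_1,\partial_2$ and $\Delta$ keep their Eulerian meaning. Then $(\partial_2,-\partial_1)=E\nabla$, where
\[
E\defeq\begin{pmatrix}0&1/J\\-1&b/J\end{pmatrix},\qquad
G\defeq JE^TE=\begin{pmatrix}J&-b\\-b&(1+b^2)/J\end{pmatrix}.
\]
With $\D\defeq J^{-1}G:\nabla^2$ we have $\Delta=J^{-1}\dv(G\nabla\,\cdot\,)=\D+(\Delta\psi)\partial_\psi$. Since $\Delta Y=0$,
\begin{equation}\label{e:DY}
\D Y=-J\Delta\psi=-\dv(Ge_2).
\end{equation}
Given a second potential $\varphi(t,x,\psi)$, we define divergence-free fields by
\begin{equation}\label{e:fields}
B\defeq E\nabla\psi=\frac{(1,b)}{J},\qquad v\defeq E\nabla\varphi,\qquad u\defeq v+Ve_2+V^{-1}g(x,Y),
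\end{equation}
and we put $\Tr\defeq\partial_t+u_1\partial_x$.

\begin{lem}\label{l:flux}
Suppose that
\begin{align}
\F_1&\defeq\partial_tY-V+\partial_x\big(\varphi+V^{-1}H(x,Y)\big)-\eta\D Y=0,\label{e:F1}\\
\F_2&\defeq\dv(JE^TN)=0,\label{e:F2}
\end{align}
where
\begin{align*}
N\defeq{}&\big(\Tr-\nu\D+(\nu-\eta)J^{-1}(\D Y)\partial_\psi\big)v-B_1\partial_xB-Fe_2\\
&+V^{-1}\Big(\sum_i(v_i+V^{-1}g_i)\partial_ig-\nu\Delta g\Big).
\end{align*}
Then $(u,B)$ satisfies \eqref{MHD2}, \eqref{MHD3} and the curl of \eqref{MHD1}.
\end{lem}

\begin{proof}
The material derivative equals $\Tr+\dot\psi\,\partial_\psi$, where $\dot\psi$ is the material derivative of $\psi$. Applying it to $Y$ gives
\[
J\dot\psi=u_2-bu_1-\partial_tY=V-\partial_tY-\partial_x\big(\varphi+V^{-1}H(x,Y)\big).
\]
By \eqref{e:DY}, equation \eqref{e:F1} therefore says that $\dot\psi=\eta\Delta\psi$, which implies \eqref{MHD2}. The derivative along $B$ is $B_1\partial_x$. In view of \eqref{e:split}, $N$ is thus the difference of the two sides of \eqref{MHD1} without the pressure. Its Eulerian curl is $-J^{-1}\F_2$.
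\end{proof}

We next express the equations through $q\defeq(\nabla Y,\nabla\varphi)$. Every first order derivative $D$ satisfies
\[
Dv=E(D\nabla\varphi-v_1D\nabla Y),\qquad DB=-B_1ED\nabla Y.
\]
With the notation $(c_1,c_2)^\perp=(-c_2,c_1)$ we also have $JE^Te_2=(\nabla Y)^\perp$. Hence
\begin{align}
\nabla\F_1&=(\partial_t+V^{-1}g_1\partial_x-\eta\D)\nabla Y+\partial_x\nabla\varphi+Q_1,\label{e:ql1}\\
JE^TN&=G\big[(\Tr-\nu\D)\nabla\varphi-v_1(\Tr-\nu\D)\nabla Y+B_1^2\partial_x\nabla Y\big]-F(\nabla Y)^\perp+Q_2.\label{e:ql2}
\end{align}
Each $Q_i$ is the sum of a quadratic form in $\sqrt\eta\,\nabla q$, with coefficients smooth in $q$, and of $V^{-1}$ times a smooth function of $(x,Y,q)$.

\subsection{Profiles}\label{s:profiles}
For small $\eta$ choose $(\lambda',\lambda)\in\Gamma$ with $\abs{\lambda-\sqrt{\kappa_*/\eta}}\le1$ and $\abs{\lambda'+\lambda}\le1$. Put $h\defeq1/\lambda$, so that $\eta\lambda^2=\kappa_*+O(h)$. For $p=(\omega,\rho)$ with $\abs{p-p_*}\le1$ we set $s\defeq h(\rho-\lambda')=1+O(h)$ and
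\[
y\defeq\psi+sx+(V+h\omega)t,\qquad \theta\defeq\lambda'x+\lambda y-\lambda Vt=\lambda\psi+\rho x+\omega t.
\]
We look for potentials of the form
\begin{equation}\label{e:ansatz}
Y=y+\tilde Y(x,y,\theta),\qquad \varphi=U\psi-h\omega x+\tilde\varphi(x,y,\theta),
\end{equation}
where the \emph{profile} $z=(\tilde Y,\tilde\varphi)$ is a function on $\M\defeq\T^2\times(\R/2\pi\Z)$. The fields \eqref{e:fields} are then defined on $\T^2$ and have period $2\pi/(\lambda V)$ in time.

On functions on $\M$, the derivatives $\partial_t,\partial_x,\partial_\psi$ act as constant vector fields $D_t,D_x,D_\psi$. They multiply the mode $e^{i(kx+ly+n\theta)}$, where $(k,l)\in\Gamma$ and $n\in\Z$, by $i\Omega,i\xi_1,i\xi_2$, with
\begin{equation}\label{e:symbols}
\xi_1=k+sl+\rho n,\qquad \xi_2=l+\lambda n,\qquad \Omega=Vl+\omega h\xi_2.
\end{equation}
We keep writing $\nabla=(D_x,D_\psi)$. Note that $\partial_\omega D_t=\partial_\rho D_x=hD_\psi$.

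Since $(\xi_1-s\xi_2,\xi_2)=(k,l)+n(\lambda',\lambda)\in\Gamma$, either $\xi=0$ or $\abs\xi\gtrsim1$, and different values of $p$ give comparable values of $\abs\xi$. Profiles are required to have no modes with $\xi=0$. By \eqref{e:DY}, the same is then true of $\F(z,p)\defeq(\F_1,\F_2)$. We denote by $\PP$ the orthogonal projection onto gradients, with symbol $\xi\otimes\xi/\abs\xi^2$ for $\xi\ne0$.

Let $\Lambda\defeq(1+\eta\abs\xi^2)^{1/2}$, and let $H^j_\pm$ be the space with norm
\[
\norm{w}_{j,\pm}\defeq\norm{\Lambda^{\pm1}w}_{H^j(\M)}.
\]
The norm of $L^2(\M)$ is written $\norm{\cdot}$. For small $h$ the vector fields $\sqrt\eta\,\nabla$ have bounded coefficients, so that $H^{j+1}\subset H^j_+$ and $H^j_-\subset H^{j-1}$. By the product rule, $H^4_+$ is an algebra which acts by multiplication on $H^j$ and $H^j_\pm$ for $0\le j\le4$. (For $H^j_-$, write its elements as $w_0+\sqrt\eta\dv w_1$ with $w_0,w_1\in H^j$.) The constants in these statements do not depend on $U$ or $\eta$. By a Neumann series we obtain:
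\begin{equation}\label{e:elliptic}
\begin{gathered}
\text{if $\norm{\nabla Y-(1,1)}_{4,+}$ is small, then $\PP G$ is uniformly invertible}\\
\text{on the gradients in $H^j$ and in $H^j_\pm$, for $0\le j\le4$.}
\end{gathered}
\end{equation}

We now fix $U$ so large that Proposition \ref{p:neutral} applies, that $U\abs{b_*-1}\le1/4$, and that $\norm{b_*-1}_{C^5}$ is below the thresholds required in \eqref{e:elliptic} and in Lemma \ref{l:iso}. These depend only on $\Gamma$ and $\Pm$. Throughout the rest of the paper $\delta>0$ is small and
\begin{equation}\label{e:param}
V=\delta^{-2},\qquad h\le\delta^2.
\end{equation}
Implicit constants may depend on $f$, $\Pm$ and $U$, but not on $\delta$ or $\eta$.

For fixed $\eta$ we shall solve $\F(z,p)=0$ between the spaces
\[
\mathcal X\defeq\{z\colon \nabla z\in H^4_+,\ D_t\nabla z\in H^4_-\},\qquad
\mathcal Y\defeq\{(\F_1,\F_2)\colon \nabla\F_1,\ \abs\nabla^{-1}\F_2\in H^4_-\},
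\]
where again the modes with $\xi=0$ are excluded. These spaces do not depend on $p$. By \eqref{e:ql1}--\eqref{e:ql2}, the map $\F\colon\mathcal X\times\R^2\to\mathcal Y$ is $C^1$ on the open set where $J>0$.

\subsection{The equation for the correction}\label{s:correction}
The laminar state corresponds to $q_*\defeq((b_*,1),(0,U))$, and we let $G_*,\D_*$ be the values of $G,\D$ there. The approximate solution is the profile
\[
z_a\defeq\big(\partial_x^{-1}(b_*-1)+\delta h\,\partial_\theta^{-1}\gamma_*,\ \delta h\,\partial_\theta^{-1}(\alpha_*+U\gamma_*)\big).
\]
It does not depend on $y$. In every $C^j(\M)$, the corresponding value of $q$ is
\[
q_a=q_*+\delta q_1+O(h),\qquad q_1\defeq(\gamma_*e_2,(\alpha_*+U\gamma_*)e_2).
\]

To a correction $(\dot Y,\dot\varphi)$ of the profile we associate the pair of gradients
\[
w=(a,c),\qquad a\defeq\nabla(\dot\varphi-U\dot Y),\quad c\defeq\nabla\dot Y.
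\]
With $\mu\defeq v_1-U$, the correction will satisfy the system
\begin{gather}
\Tr c+D_xa-\mu D_xc-\eta\D_*c+K_1(\dot p)e_2=R_1,\label{e:M1}\\
\PP\big\{G[\Tr a-\mu\Tr c+B_1^2D_xc]+Z(Ua+c)-\nu G_*\D_*a+K_2(\dot p)e_2\big\}=\PP R_2.\label{e:M2}
\end{gather}
Here $(K_1,K_2)(\dot p)\defeq\operatorname{Re}\big(e^{i\theta}(L_1(p_*+\dot p)-L_1(p_*))(\alpha_1,\gamma_1)\big)$ is linear in $\dot p\in\R^2$, and the matrix $Z(x)$ is given by
\begin{equation}\label{e:Z}
Z\zeta\defeq-2b_*'\zeta_2\,G_*e_1=G_*'\zeta+b_*'\zeta^\perp\qquad(\zeta\in\R^2).
\end{equation}

\begin{rem}\label{r:limit}
Put $q=q_*$, $u_1=U$ and $\dot p=0$ in \eqref{e:M1}--\eqref{e:M2}, and consider the modes with $l=0$ and a fixed $n\neq0$. On these modes $\PP=e_2\otimes e_2+O(h(1+\abs k))$. As $h\to0$, the left-hand side, evaluated at $(a,c)=(\alpha e_2,\gamma e_2)e^{in\theta}$, therefore tends to $e^{in\theta}L_n(p)(\alpha,\gamma)\,e_2$.
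\end{rem}

\begin{lem}\label{l:correction}
Let $z=z_a+(\dot Y,\dot\varphi)\in\mathcal X$ and $p=p_*+\dot p/\delta$. Suppose that, for some $\tau\in[0,1]$,
\begin{equation}\label{e:homotopy}
\F(z,p)=\tau\F(z_a,p_*),\qquad \norm{w}_{4,+}+\abs{\dot p}\le\delta^{3/2}.
\end{equation}
Then \eqref{e:M1}--\eqref{e:M2} hold, with coefficients evaluated at $(z,p)$ and with $\norm{R}_{4,-}\lesssim\delta^2$.
\end{lem}

\begin{proof}
We subtract the expressions \eqref{e:ql1}--\eqref{e:ql2} at $(z_a,p)$ from those at $(z,p)$. The terms in which $D_t$ or $D_x$ falls on $w$ are exactly the first order terms of \eqref{e:M1}--\eqref{e:M2}.

In every $C^j(\M)$, the functions $D_tq_a$, $D_x(q_a-q_*)$, $\sqrt\eta\,\nabla q_a$ and $\eta\nabla^2q_a$ are $O(\delta)$. Also $\norm{q-q_*}_{4,+}\lesssim\delta$ and $\norm{\dot Y}_{H^4}\lesssim\norm{c}_{H^4}$. Up to an error $O(\delta\norm{w}_{4,+})$ in $H^4_-$, we may therefore discard the increments of $Q_1,Q_2$, evaluate the coefficients of the second order terms at $q_*$, and replace the remaining terms by their linearisation at $q_*$.

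At $q_*$ the square bracket in \eqref{e:ql2} equals $(B_1^2-u_1v_1)b_*'e_1=-Fe_1$, up to $O(1/V)$. Since $Ge_1=-(\nabla Y)^\perp$, the variation of $G$ cancels that of $F(\nabla Y)^\perp$. The variations of $v_1$ and $B_1$ are $a_2$ and $-c_2$, and they produce the term $Z(Ua+c)$.

It remains to evaluate $\F(z_a,p)$. The laminar profile annihilates \eqref{e:ql1}--\eqref{e:ql2} up to $O(h+1/V)$. By the same linearisation and Remark \ref{r:limit}, the pair $(\nabla\F_1,\PP JE^TN)$ at $(z_a,p)$ equals
\[
\delta\operatorname{Re}\big(e^{i\theta}L_1(p)(\alpha_1,\gamma_1)\big)e_2+O(\delta^2+h+1/V)=(K_1,K_2)(\dot p)\,e_2+O(\delta^2)
\]
in $H^4$. In particular $\F(z_a,p_*)=O(\delta^2)$ in $\mathcal Y$, and the lemma follows.
\end{proof}

The amplitude and the phase of the neutral wave will be fixed by means of the functional
\[
\ell(w)\defeq\int_{\M}(a_2\bar\alpha_1+c_2\bar\gamma_1)e^{-i\theta}\in\mathbb C.
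\]

\section{Damping of the resonant waves}\label{s:linear}

\subsection{Formulation of the estimate}
We consider \eqref{e:M1}--\eqref{e:M2} as a linear system for $(w,\dot p)$. Its coefficients are evaluated at a pair $(z,p)$ which satisfies
\begin{equation}\label{e:coeff}
\norm{q-q_*-\delta q_1}_{C^2}\le C_0\delta^{3/2},\qquad \norm{D_tq}_{C^0}\le C_0\delta,\qquad \abs{p-p_*}\le\delta^{1/2}.
\end{equation}
In particular, in $C^1(\M)$,
\begin{equation}\label{e:muB}
\mu=\delta\alpha_*+O(\delta^{3/2}),\qquad B_1^2-1=-2\delta\gamma_*+O(\delta^{3/2}).
\end{equation}
Moreover, $u_1-U-\mu=V^{-1}g_1$ and its derivative $D_x$ are $O(\delta^2)$.

\begin{prop}\label{p:linear}
For every $C_0$ there exist $\delta_0,C>0$ such that the following holds whenever $\delta\le\delta_0$ and \eqref{e:param}, \eqref{e:coeff} are satisfied. If $w=(a,c)\in H^0_+$ is a pair of gradients with $D_tw\in H^0_-$, and $(w,\dot p)$ solves \eqref{e:M1}--\eqref{e:M2}, then
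\[
\norm{w}_{0,+}+\abs{\dot p}\le C\big(\norm{R}_{0,-}+\abs{\ell(w)}\big).
\]
\end{prop}

The proof occupies the rest of this section. If the proposition fails, there is a sequence of parameters, coefficients and solutions along which
\begin{equation}\label{e:contra}
\delta\to0,\qquad \norm{w}_{0,+}+\abs{\dot p}=1,\qquad \norm{R}_{0,-}+\abs{\ell(w)}\to0.
\end{equation}
By density we may take each $w$ smooth. We suppress the index and pass to subsequences freely.

By writing the small first order terms in divergence form, we obtain
\begin{equation}\label{e:div}
\begin{aligned}
(D_t+UD_x)c+D_xa&=D_xS_1+T_1,\\
\PP G_*\big[(D_t+UD_x)a+D_xc\big]&=\PP(D_tS_2+D_xS_3+T_2),
\end{aligned}
\end{equation}
where $\norm{S_i}\lesssim\delta$ and, with errors that tend to zero in $H^0_-$,
\[
T_1=\eta\D_*c-K_1(\dot p)e_2+o(1),\qquad T_2=\nu G_*\D_*a-Z(Ua+c)-K_2(\dot p)e_2+o(1).
\]
In particular $\norm{T_i}_{0,-}\lesssim1$.

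\subsection{The weak limit}

\begin{lem}\label{l:weak}
We have $w\rightharpoonup0$ in $L^2(\M)$ and $\dot p\to0$.
\end{lem}

\begin{proof}
Let $(a_\infty,c_\infty)$ and $\dot p_\infty$ be the limits. On each fixed mode, $\PP$ converges to a projection $\PP_0$. This is the projection onto $e_2$ if $n\neq0$, and onto $(k+l,l)$ if $n=0$. Both $a_\infty$ and $c_\infty$ lie in the range of $\PP_0$.

Take a Fourier coefficient of \eqref{e:div} with $l\neq0$, divide by $V$ and pass to the limit. We find that $c_\infty$ and $\PP_0G_*a_\infty$ do not depend on $y$. As $G_*$ is positive definite and depends only on $x$, neither does $a_\infty$.

On the modes with $l=0$ we can pass to the limit in \eqref{e:div} directly. For $n=0$ the limits are parallel to $e_1$, have mean zero and satisfy $Uc'+a'=Ua'+c'=0$. Hence they vanish. For $n\ge2$ they vanish by Remark \ref{r:limit} and Proposition \ref{p:neutral}(ii). For $n=1$, part (iii) of that proposition gives $\dot p_\infty=0$. Then part (i) and $\ell(a_\infty,c_\infty)=0$ show that this component vanishes too. Negative $n$ follow by complex conjugation.
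\end{proof}

\subsection{Compensated compactness}
We introduce the Els\"asser variables, their transport operators and a weight:
\[
w^\pm\defeq a\mp c,\qquad D_\pm\defeq D_t+(U\mp1)D_x,\qquad M\defeq\Lambda^2+\abs\Omega+\abs{\xi_1}.
\]
By \eqref{e:symbols}, a bound on $M$ gives bounds on $n+hl$ and on $Vl$. Far enough along the sequence it therefore forces $l=0$ and confines $(k,n)$ to a fixed finite set. Consequently,
\begin{equation}\label{e:compact}
r\rightharpoonup0\ \text{ in }L^2\qquad\Longrightarrow\qquad\norm{M^{-1/2}r}\to0.
\end{equation}
Let $P_0$ be the projection onto the modes with $n=0$ and $l\neq0$.

\begin{lem}\label{l:cc}
We have
\begin{equation}\label{e:transport}
\norm{M^{-1}D_\pm w^\pm}\to0,\qquad \norm{P_0M^{-1}D_\pm w^\pm}\lesssim\delta.
\end{equation}
Furthermore, $\int_\M w^+\cdot Aw^-\to0$ for every fixed smooth matrix $A=A(x)$.
\end{lem}

\begin{proof}
The field $r\defeq M^{-1}[(D_t+UD_x)a+D_xc]$ is a gradient, and $r\rightharpoonup0$ in $L^2$ by Lemma \ref{l:weak}. Shifting $k$ by $k'$ changes $M$ by $O((1+\abs{k'})^2M^{1/2})$. Hence, for smooth $A(x)$, the operators $M^{-1/2}[M,A]$ and $M^{-1}AM$ are uniformly bounded on $L^2$. Using \eqref{e:div} and $\Lambda\le M^{1/2}$, we get
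\begin{equation}\label{e:r}
\begin{aligned}
\norm{r}^2\lesssim\int G_*r\cdot r&=\int G_*Mr\cdot M^{-1}r+\int[M,G_*]r\cdot M^{-1}r\\
&\lesssim\delta\norm{r}+\norm{M^{-1/2}r}.
\end{aligned}
\end{equation}
Thus $\norm r\to0$ by \eqref{e:compact}. Since $P_0$ commutes with $G_*$, inequality \eqref{e:r} also holds for $P_0r$. On the range of $P_0$ we have $M\gtrsim V=\delta^{-2}$, and so $\norm{P_0r}\lesssim\delta$. The same argument, with the identity in place of $G_*$, applies to the first equation of \eqref{e:div}. Adding and subtracting gives \eqref{e:transport}.

The symbols of $D_+$ and $D_-$ together control $\abs\Omega+\abs{\xi_1}$. Hence there are uniformly bounded Fourier multipliers $m_\pm$ with $M=m_+D_++m_-D_-+\Lambda^2$. By \eqref{e:transport}, and by \eqref{e:compact} applied to $\Lambda w^+$,
\[
w^+=M^{-1}D_-m_-w^++o(1)\qquad\text{in }L^2.
\]
The last claim now follows by integration by parts, because
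\[
M^{-1}D_-(Aw^-)=(M^{-1}AM)M^{-1}D_-w^-+(U+1)M^{-1}(A'w^-)\to0.\qedhere
\]
\end{proof}

\subsection{The energy balance}

\begin{lem}\label{l:energy}
We have $\sqrt\eta\,\norm{\nabla w}\to0$.
\end{lem}

\begin{proof}
Put $\tilde a\defeq a-\mu c$. Up to terms of size $O(\delta\abs w)$, the first order parts of \eqref{e:M1} and \eqref{e:M2} are $\Tr c+D_x\tilde a$ and $G[\Tr\tilde a+B_1^2D_xc]$. We test \eqref{e:M1} with $G(B_1^2c+\mu\tilde a)$, and \eqref{e:M2} with the gradient $a=\tilde a+\mu c$. If the coefficients were constant, the first order terms would add up to
\[
\tfrac12\Tr\big(\tilde a\cdot G\tilde a+2\mu\,\tilde a\cdot Gc+B_1^2c\cdot Gc\big)
+\tfrac12D_x\big(\mu\,\tilde a\cdot G\tilde a+2B_1^2\tilde a\cdot Gc+\mu B_1^2c\cdot Gc\big).
\]
Thus, after integration by parts, all derivatives fall on the coefficients. These derivatives are $O(\delta)$, except for $D_xG=G_*'+O(\delta)$. The first order terms therefore contribute
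\[
-\int\Big(\frac U2\,(a\cdot G_*'a+c\cdot G_*'c)+a\cdot G_*'c\Big)+O(\delta).
\]
Adding $\int a\cdot Z(Ua+c)$ and using \eqref{e:Z}, we obtain, up to $O(\delta)$,
\[
\int\Big(\frac U2\,(a\cdot G_*'a-c\cdot G_*'c)+b_*'\,a\cdot c^\perp\Big)
=\frac12\int w^+\cdot\big(UG_*'w^-+b_*'(w^-)^\perp\big).
\]
This tends to zero by Lemma \ref{l:cc}. So do the contributions of $R$ and $\dot p$. The second order terms contribute at least $C^{-1}\eta\norm{\nabla w}^2-C(\delta+h)$, and the claim follows.
\end{proof}

\subsection{Scattering by the neutral wave}
The lemmas proved so far confine $w$ to the large-scale resonant modes.

\begin{lem}\label{l:local}
There are numbers $\epsilon\to0$ and symmetric sets $\Sigma$ of modes on which
\begin{equation}\label{e:Sigma}
n=0,\qquad l\neq0,\qquad h\abs\xi\le\epsilon,\qquad V\lesssim M\lesssim\abs{\xi_1},
\end{equation}
such that the following holds. If $\phi^\pm$ is the projection of the first component $w_1^\pm$ onto $\Sigma$, then $w^\pm-\phi^\pm e_1\to0$ in $L^2$.
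\end{lem}

\begin{proof}
For a large constant $C_1$, let $\Sigma$ be the set on which $h\abs\xi\le\epsilon$, $M\ge1/\epsilon$ and $C_1^{-1}\abs{\xi_1}\le\abs\Omega\le C_1\abs{\xi_1}$. If $\epsilon\to0$ slowly enough, the part of $w$ on which the first condition fails tends to zero by Lemma \ref{l:energy}. The part on which the second fails tends to zero by \eqref{e:compact}. Where only the third fails, the symbols of $D_+$ and $D_-$ are both $\gtrsim M$ in modulus, and \eqref{e:transport} applies.

On $\Sigma$ we have $M\lesssim\abs{\xi_1}$, $\abs{n+hl}\le\epsilon$ and $hV\abs l\lesssim\epsilon$. Hence $n=0$. Then $l\neq0$, because $\Omega\neq0$. Finally $\abs{\xi_2}=\abs l\lesssim\abs{\xi_1}/V$ on $\Sigma$, so that the second components of the gradients $w^\pm$ tend to zero.
\end{proof}

The last step is where the damping by the neutral wave enters. We test the equations with the short wave that $\phi^\pm$ generates when it crosses the neutral wave.

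\begin{proof}[Proof of Proposition \ref{p:linear}]
Fix a sign and put
\[
\sigma\defeq D_x^{-1}\phi^\pm,\qquad \chi\defeq\partial_\theta^{-1}(\alpha_*\pm\gamma_*),\qquad X\defeq h\nabla(\chi\sigma).
\]
By \eqref{e:Sigma} and \eqref{e:transport}, $\norm\sigma\lesssim\delta^2$ and $\norm{D_\pm\sigma}\lesssim\delta$. On functions with spectrum in $\Sigma$, the operator $h\nabla$ has norm at most $\epsilon$. The function $\chi$ does not depend on $y$, and $h\nabla\chi=(\alpha_*\pm\gamma_*)e_2+O(h)$. It follows that $X$ is a gradient with mean zero in $\theta$, and that
\begin{equation}\label{e:X}
\norm{X}_{0,+}\lesssim\delta^2,\qquad \norm{D_\pm X}\lesssim\delta,\qquad D_xX=(\alpha_*\pm\gamma_*)\phi^\pm e_2+o(1)\ \text{ in }L^2.
\end{equation}

We test \eqref{e:M2} with $X/\delta$ and \eqref{e:M1} with $\mp GX/\delta$, and add the results. By \eqref{e:X}, all terms other than the first order ones are $O(\delta)$. First order terms of the form $O(\delta^2)D_xw$ are also $O(\delta)$, after an integration by parts. What remains is
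\begin{equation}\label{e:scatter}
\frac1\delta\int GX\cdot\big[D_\pm w^\pm-\mu D_\pm c+\mu D_xw^\pm+(B_1^2-1)D_xc\big]\to0.
\end{equation}
We integrate by parts in each term. Derivatives that fall on the coefficients give $O(\norm X/\delta)=O(\delta)$.

The first term in \eqref{e:scatter} becomes $-\int\delta^{-1}D_\pm X\cdot Gw^\pm$. Here $\delta^{-1}D_\pm X$ is bounded in $L^2$ and has mean zero in $\theta$. On the other hand $Gw^\pm=\phi^\pm G_*e_1+o(1)$, and $\phi^\pm G_*e_1$ does not depend on $\theta$. Hence the first term tends to zero. The second term is $O(\delta)$ by \eqref{e:muB} and \eqref{e:X}.

For the last two terms we use \eqref{e:muB}, \eqref{e:X} and Lemma \ref{l:local}, together with $-2c=w^+-w^-$ and $e_2\cdot G_*e_1=-b_*$. We arrive at
\[
\int b_*(\alpha_*\pm\gamma_*)^2\abs{\phi^\pm}^2\mp\int b_*(\alpha_*\pm\gamma_*)\gamma_*\,\phi^+\phi^-\to0.
\]
As $\phi^\pm$ do not depend on $\theta$, the coefficients may be replaced by their averages in $\theta$. The second integral then tends to zero by Lemmas \ref{l:cc} and \ref{l:local}. In the first one the averaged coefficient is $\frac12b_*\abs{\alpha_1\pm\gamma_1}^2$, which has a positive minimum by Proposition \ref{p:neutral}(i).

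Therefore $\phi^\pm\to0$ for both signs, and so $\norm w\to0$. Together with Lemmas \ref{l:weak} and \ref{l:energy}, this contradicts \eqref{e:contra}.
\end{proof}

\section{The proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The a priori estimate}

\begin{prop}\label{p:apriori}
If $\delta$ is small, then every solution of \eqref{e:homotopy} with $\ell(w)=0$ satisfies \eqref{e:coeff}, with $C_0$ independent of $\delta$ and $\eta$, and
\[
\norm{w}_{4,+}+\abs{\dot p}\lesssim\delta^2.
\]
\end{prop}

\begin{proof}
By Lemma \ref{l:correction}, the system \eqref{e:M1}--\eqref{e:M2} holds with $\norm{R}_{4,-}\lesssim\delta^2$. The vector field $D_x$ has bounded coefficients. We solve \eqref{e:M1} for $D_tc$ and then, by \eqref{e:elliptic}, we solve \eqref{e:M2} for $D_ta$. This gives
\begin{equation}\label{e:Dt}
\norm{D_tw}_{H^3}+\norm{D_xw}_{H^3}\lesssim\delta^{3/2}.
\end{equation}
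Now \eqref{e:coeff} follows from the Sobolev embedding on $\M$. Proposition \ref{p:linear} yields $\norm{w}_{0,+}+\abs{\dot p}\lesssim\delta^2$.

Suppose that $1\le j\le4$ and $\norm{w}_{j-1,+}\lesssim\delta^2$. Let $\partial^j$ be a coordinate derivative of order $j$ on $\M$. It commutes with $\PP$, $D_t$ and $\nabla$. We apply it to \eqref{e:M1}--\eqref{e:M2} and estimate the commutators.

The coefficients of the first order terms differ from their laminar values by functions $A$ with $\norm{A}_{H^4}\lesssim\delta$. The standard bound $\norm{[\partial^j,A]W}\lesssim\norm{A}_{H^4}\norm{W}_{H^3}$ and \eqref{e:Dt} show that these differences contribute $O(\delta^{5/2})$ in $L^2$. The commutators with $Z$ and with the second order terms are $O(\norm{w}_{j-1,+})$ in $H^0_-$.

The only other commutator is $[\partial^j,G_*]W$, where $W\defeq(D_t+UD_x)a+D_xc$ is a gradient. By \eqref{e:M2} and \eqref{e:Dt},
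\[
\norm{\PP G_*W}_{j-1,-}\lesssim\norm{w}_{j-1,+}+\abs{\dot p}+\delta^2\lesssim\delta^2.
\]
Hence $\norm{W}_{j-1,-}\lesssim\delta^2$ by \eqref{e:elliptic}, and this commutator is $O(\delta^2)$ in $H^0_-$.

Thus $(\partial^jw,0)$ solves \eqref{e:M1}--\eqref{e:M2} with a right-hand side that is $O(\delta^2)$ in $H^0_-$. Since $\abs{\ell(\partial^jw)}\lesssim\norm w$, Proposition \ref{p:linear} gives $\norm{w}_{j,+}\lesssim\delta^2$, which completes the induction.
\end{proof}

\subsection{The continuity argument}
Let $\mathcal X_0\subset\mathcal X$ be the subspace of corrections with $\ell(w)=0$. It has real codimension two, and it does not depend on $p$.

\begin{lem}\label{l:iso}
For small $\delta$, the derivative $D\F\colon\mathcal X_0\times\R^2\to\mathcal Y$ is an isomorphism at every solution $(z,p)$ of \eqref{e:homotopy} with $z-z_a\in\mathcal X_0$.
\end{lem}

\begin{proof}
We first show that $D_z\F\colon\mathcal X\to\mathcal Y$ is Fredholm of index zero. For fixed $\eta$ we have $\Lambda+\abs\Omega/\Lambda\to\infty$ along the frequency lattice, so $z\mapsto\nabla z$ is compact from $\mathcal X$ to $H^4$. By approximating coefficients by smooth ones, we see that all terms without a time derivative or two space derivatives of $w$ are compact. Modulo compact operators, $D_z\F$ is therefore
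\[
(a,c)\mapsto\Big(\PP(1+D_t-\eta\D)c,\ \PP G\big[(1+D_t-\nu\D)a-\mu(D_t-\nu\D)c\big]\Big).
\]
For $\nabla Y=(1,1)$ and $\mu=0$ this is an invertible Fourier multiplier. With respect to the norms $\norm{w}_{4,+}+\norm{D_tw}_{4,-}$ and $\norm{\cdot}_{4,-}$, the bound on its inverse depends only on $\Pm$. The actual operator is a small perturbation of this multiplier, by the choice of $U$ and since $\delta$ is small. Hence the index is zero, and the same is true on $\mathcal X_0\times\R^2$.

It remains to prove injectivity. Suppose that $D\F$ annihilates a correction in $\mathcal X_0$, with associated gradients $w'$, together with the increment $\dot p'/\delta$ of $p$. By \eqref{e:coeff}, the functions $D_tq$, $D_x(q-q_*)$, $\sqrt\eta\,\nabla q$ and $\eta\nabla^2q$ are $O(\delta)$ in $C^0$. Thus the linearisation in $z$ is computed as in Lemma \ref{l:correction}, with an error $O(\delta\norm{w'}_{0,+})$ in $H^0_-$.

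The derivative in $p$ replaces $D_t$ or $D_x$ by $hD_\psi$. In the first order terms of \eqref{e:ql1}--\eqref{e:ql2} this produces $hD_\psi q=\delta\partial_\theta q_1+O(\delta^{3/2})$, which accounts for $K_1$ and $K_2$. Every other occurrence of $p$ contributes $O(h)$. Hence $(w',\dot p')$ solves \eqref{e:M1}--\eqref{e:M2} with
\[
\norm{R}_{0,-}\lesssim\delta^{1/2}\big(\norm{w'}_{0,+}+\abs{\dot p'}\big).
\]
Proposition \ref{p:linear} now shows that $w'=0$ and $\dot p'=0$.
\end{proof}

\begin{prop}\label{p:exist}
If $\delta$ is small and \eqref{e:param} holds, then there exists $(z,p)\in\mathcal X\times\R^2$ with $\F(z,p)=0$, $\abs{p-p_*}\lesssim\delta$ and
\begin{equation}\label{e:expansion}
\norm{q-q_*-\delta q_1}_{H^4}\lesssim\delta^2.
\end{equation}
\end{prop}

\begin{proof}
Let $I$ be the set of $\tau\in[0,1]$ for which \eqref{e:homotopy} has a solution with $z-z_a\in\mathcal X_0$. Clearly $1\in I$. By Proposition \ref{p:apriori} the inequality in \eqref{e:homotopy} is strict for every such solution. Hence $I$ is open, by Lemma \ref{l:iso} and the implicit function theorem.

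For fixed $\eta$, the equations and \eqref{e:elliptic} bound $D_tw$ in $H^4_-$. The solutions thus form a bounded subset of $\mathcal X\times\R^2$. Along a weakly convergent sequence $q$ converges in $C^2(\M)$, so the limit is again a solution. Therefore $I$ is closed, and $0\in I$. The estimates follow from Proposition \ref{p:apriori}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We fix a small $\delta>0$ and choose $\eta_0$ so that $h\le\delta^2$ for all $\eta<\eta_0$. Let $(z,p)$ be given by Proposition \ref{p:exist}, and define $(u,B)$ by \eqref{e:fields} and \eqref{e:ansatz}. Since $J=1+O(\delta)$, the flux coordinates are global, and $u,B$ are $C^2$ and time-periodic.

The averages
\[
\langle u\rangle=(U,V+sU+h\omega),\qquad \langle B\rangle=(1,s)
\]
are constant in time. Hence the Eulerian field $N$ has mean zero. By Lemma \ref{l:flux} it is curl-free, and so it is a gradient. Thus $(u,B)$ solves \eqref{MHD1}--\eqref{MHD3}, and it is smooth by parabolic regularity.

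By \eqref{e:expansion}, $B=(1,b_*)+O(\delta)$ and $u=Ve_2+U(1,b_*)+O(\delta)$. This gives \eqref{e:bounds} with $\beta=1$. Furthermore, since $\partial_2=J^{-1}D_\psi$,
\[
h\,\partial_2u_1=\delta\,\partial_\theta\alpha_*+O(\delta^2),\qquad h\,\partial_2B_1=-\delta\,\partial_\theta\gamma_*+O(\delta^2).
\]
At a fixed time we have $dx_1\,dx_2=J\,dx\,dy$ and $\theta=\lambda'x+\lambda y-\lambda Vt$. Consequently,
\begin{align*}
\nu\langle\abs{\partial_2u_1}^2\rangle&=\tfrac12\Pm\,\kappa_*\delta^2\langle\abs{\alpha_1}^2\rangle+O(\delta^3),\\
\eta\langle\abs{\partial_2B_1}^2\rangle&=\tfrac12\kappa_*\delta^2\langle\abs{\gamma_1}^2\rangle+O(\delta^3).
\end{align*}
Neither $\alpha_1$ nor $\gamma_1$ vanishes identically, and $\delta$ does not depend on $\eta$. This proves \eqref{e:anomaly}.
\end{proof}

We finish by describing the ideal limit of these solutions.

\begin{cor}\label{c:limit}
Every weak-$*$ limit point, as $\eta\to0$, of the solutions constructed above is a steady pair of $C^1$ vector fields which is not a weak solution of ideal MHD with force $f$. In particular, no subsequence converges strongly in $L^2_{\mathrm{loc}}$.
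\end{cor}

\begin{proof}
By \eqref{e:expansion}, the profiles of $\tilde Y$, $J$, $u$ and $B$ converge in $C^2(\M)$ along a subsequence. The limit of $\tilde Y$ does not depend on $\theta$, because $\partial_\theta\tilde Y=h(J-1-\partial_y\tilde Y)$. Denote the average in $\theta$ by $[\,\cdot\,]$. Testing in the variables $(x,y)$, we see that the weak limits $u_\infty$, $B_\infty$ take the values $[Ju]/[J]$, $[JB]/[J]$ at the point $(x,y+\tilde Y)$, where $[J]=1+\partial_y\tilde Y>0$. They are therefore steady and $C^1$.

By the energy balance and \eqref{e:anomaly}, the mean of $\langle f\cdot u\rangle$ over a period is at least $2\varepsilon_0$. Hence $\langle f\cdot u_\infty\rangle\ge2\varepsilon_0$. For a steady $C^1$ solution of ideal MHD, however, the energy balance gives $\langle f\cdot u_\infty\rangle=0$.
\end{proof}

\end{document}
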